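# A computable one-step Church–Rosser strategy for the λ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a computable function that selects one redex in each non-normal λ-term, in such a way that the resulting reduction sequences of any two β-convertible terms meet. This answers a question of Bergstra and Klop (1979). The strategy is in particular cofinal, which answers a question of Barendregt for the λ-calculus. The proof applies to every finite orthogonal first-order term rewriting system, including combinatory logic, and to a class of systems with binders that includes the call-by-value λ-calculus and the bang calculus. The main ingredient is that convertibility is decidable between terms that are periodic under Gross–Knuth reduction.

## 1. Introduction

Throughout, = is syntactic identity up to renaming of bound variables, and ≈ is convertibility.

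A *one-step strategy* for a reduction relation → is a function F such that a → F(a) if a is not normal, and F(a) = a if a is normal. A strategy sees only the current term and has no memory. It is

- *normalizing* if the sequence a, F(a), F²(a), … reaches the normal form of a whenever one exists;
- *cofinal* if a →\* b implies b →\* Fⁿ(a) for some n;
- *Church–Rosser* if a ≈ b implies Fᵐ(a) = Fⁿ(b) for some m and n.

Each property implies the one before it.

Faggian and Guerrieri [4] prove that least-level reduction is normalizing in the bang calculus, and transfer the result to call-by-name and call-by-value. Normalization says that evaluation recovers every equation between a term and a normal form. The Church–Rosser property asks that it recover *every* equation of the calculus. Leftmost and least-level reduction fail this test: with Ω = (λx.xx)(λx.xx), neither ever brings Ω((λx.x)y) and Ωy together.

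### Previous results

- Gross–Knuth reduction, which develops all redexes at once, is computable and cofinal, but it is not one-step [1, Ch. 13]. See [9] for an abstract treatment.
- Bergstra and Klop [2] showed that the λ-calculus has a computable many-step Church–Rosser strategy, and a one-step one if computability is not required. They asked whether a Church–Rosser strategy can be both computable and one-step.
- For combinatory logic, Statman [12] constructed a computable one-step cofinal strategy, answering Barendregt's question [1, 13.6.6] for that system. He also constructed a computable one-step Church–Rosser *conversion* strategy, which may take expansion steps as well as reduction steps. Whether these results carry over to the λ-calculus is part of Problem 8 of the TLCA list [14].
- Kennaway [5] obtained computable one-step normalizing strategies for orthogonal systems, and somewhat beyond. Simonsen [11] gave a finite confluent term rewriting system with no computable one-step normalizing strategy.

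To my knowledge, the Bergstra–Klop question has remained open both for the λ-calculus and for combinatory logic.

### New results

**Theorem A.** Every finite local orthogonal system (defined in §2) has a computable one-step Church–Rosser strategy. In particular, this holds for:

1. the λβ-calculus;
2. Plotkin's call-by-value λ-calculus [10];
3. the bang calculus of [4];
4. every finite orthogonal first-order term rewriting system, including combinatory logic.

Write G(t) for the Gross–Knuth reduct of t, and call t *periodic* if Gᵖ(t) = t for some p ≥ 1. Theorem A follows from the next two results.

**Theorem B.** If convertibility between periodic elements of an effective triangle system (defined in §2) is decidable, then the system has a computable one-step Church–Rosser strategy.

**Theorem C.** In a finite local orthogonal system, convertibility between periodic terms is decidable.

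Here "decidable" means that some algorithm halts with the correct answer whenever both inputs are periodic.

The strategy is built by finitely many irrevocable choices at a time. In a convertibility class without periodic terms, we keep every Gross–Knuth sequence eventually accessible. In a class with periodic terms, we steer everything to one chosen term. Theorem C ensures that we never choose two such terms in one class. To prove Theorem C, we connect two convertible periodic terms by a chain of terms that are all small once their irrelevant subterms are removed.

## 2. Definitions and standard facts

### 2.1 Triangle systems

A *triangle system* is a set A with relations → and ⇒ and a function G such that:

- **(T1)** ⇒ is reflexive and contains →.
- **(T2)** If a ⇒ b, then b ⇒ Ga.
- **(T3)** If a ⇒ b, there is a path a = a₀ → ⋯ → aₖ = b, with k ≥ 0, such that aᵢ ⇒ b for every i.

Property (T2) is Takahashi's triangle property [13]. We call a path as in (T3) a *development path*. The system is *effective* if A is a decidable set of strings, G is computable, and the sets {b : a → b} and {b : a ⇒ b} are finite and can be computed from a as complete lists.

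Repeated use of (T2) gives

$$a\Rightarrow b \quad\text{implies}\quad G^n a\Rightarrow G^n b\Rightarrow G^{n+1}a\quad\text{for all }n. \tag{1}$$

Induction on the length of the reduction then gives

$$a\to^* b\quad\text{implies}\quad b\to^* G^n a\quad\text{for all large }n. \tag{2}$$

In particular, → is confluent. Normal forms are fixed by G, so they are periodic.

### 2.2 Local orthogonal systems

Terms are given by t ::= x | h(x̄₁.t₁, …, x̄ₖ.tₖ). Each function symbol h has a fixed number of arguments and binds a fixed number of variables, possibly none, in each argument. A *node* is an occurrence of a function symbol. Variable occurrences are not nodes.

Metaterms may also contain metavariables Z(t₁, …, tₘ). Instantiating Z by x̄.s turns this expression into s with the instantiated tᵢ substituted for x̄.

A *local rule* l → r consists of two closed metaterms such that:

- l starts with a function symbol, and is built from function symbols and leaves Z(x̄), where x̄ lists all the variables in scope at that leaf;
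- no metavariable occurs twice in l, and every metavariable of r occurs in l.

Thus a subterm is an instance of l exactly when it has the right function symbols at the node positions of l. We call this property *locality*. Such a subterm occurrence, together with the rule, is a *redex*, and the nodes at those positions form its *pattern*.

A set of local rules is *orthogonal* if, in every term, distinct redexes have disjoint patterns. A system is *finite* if it has finitely many symbols and rules.

Consider a step C[lθ] → C[rθ]. The nodes of the pattern are *consumed*. The nodes of the result that come from function symbols of r are *new*. Every other node of the result is a copy, or *descendant*, of exactly one unconsumed node of the source. Copies of the other redexes are their *residuals*. These notions extend to reductions by composition.

Local orthogonal systems are special cases of Klop's orthogonal combinatory reduction systems. We use the following standard theorem, which also holds for infinitely many rules.

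**Finite developments [6, 7].** Let U be a set of redexes of t. Every reduction that contracts only residuals of U is finite, and all maximal such reductions end in the same term t/U.

Put t ⇒ t/U for every U, and let Gt be t/U for U the set of all redexes of t. Property (T1) is clear. For (T2), develop the residuals of the redexes outside U. For (T3), take any complete development of U. So we have a triangle system, which is effective when the rewriting system is finite.

Developing from the inside out gives a recursive description of G. It fixes variables, and it commutes with the root symbol of a term that is not a redex. On a redex, G(lθ) = rθ′, where θ′ is obtained by applying G to the terms assigned by θ.

### 2.3 The examples

First-order orthogonal systems are the case without binders. The λβ-calculus and the bang calculus are given, respectively, by the rules

$$\mathsf{app}(\mathsf{lam}(x.Z(x)),Y)\to Z(Y),\qquad \mathsf{app}(\mathsf{lam}(x.Z(x)),\,!(Y))\to Z(Y).$$

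For call-by-value, use the rule

$$\mathsf{app}(\mathsf{val}(\mathsf{lam}(x.Z(x))),\mathsf{val}(Y))\to Z(Y)$$

and the encoding x° = val(x), (λx.M)° = val(lam(x.M°)), (MN)° = app(M°, N°).

A term V is a value exactly when V° has the form val(P), and then (M[x:=V])° = M°[x:=P]. So the encoding is an isomorphism from βᵥ-reduction onto a subset closed under reduction. A one-step Church–Rosser strategy restricts to any such subset. Hence items 1–4 of Theorem A follow from its first sentence.

## 3. Constructing the strategy: proof of Theorem B

Fix an effective triangle system in which convertibility between periodic elements is decidable.

Let f be a finite partial function with a → f(a) for all a ∈ dom f. Write $a\to_f b$ if a → b and either a ∉ dom f or b = f(a). These are the steps that remain available after the choices recorded in f.

For a finite set E, let $e_E(z)$ be the first element of z, Gz, G²z, … outside E. It is undefined if there is none. Since E is finite, we can decide whether it is defined, and compute it if so.

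**Definition.** A *certificate* is a triple (f, E, T), with f as above and E, T finite, such that:

- **(C1)** The elements of T are periodic and pairwise inconvertible.
- **(C2)** E contains dom f and the G-orbit of every element of T.
- **(C3)** Whenever y ∈ E and y ⇒ z, either $y\to_f^* t$ for some t ∈ T, or $e_E(z)$ is defined and $y\to_f^* e_E(z)$.

Call y *anchored* if $y\to_f^* t$ for some t ∈ T.

The empty triple is a certificate. The set of certificates is computably enumerable. Indeed, periodicity has a finite witness, after which the rest of (C1) is decidable by hypothesis and (C2) is a finite check. Condition (C3) asks for finitely many finite paths.

**Lemma 1.** In a certificate, (C3) holds for all y ∈ A.

*Proof.* Take a development path from y to z. If it avoids E, it is a $\to_f$-path and $e_E(z)=z$. Otherwise let y′ be its first element in E. Then $y\to_f^* y'$ and y′ ⇒ z, so we can apply (C3) to y′. ∎

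**Lemma 2.** Let (f, E, T) be a certificate and K a convertibility class.

(a) If K contains a periodic element, there is a periodic t ∈ K such that T ∩ K ⊆ {t} and $a\to_f^* t$ for all a ∈ K.

(b) Otherwise, for all a, b ∈ K, we have $a\to_f^* G^n b$ for all large n.

*Proof.* Suppose a ∈ K is not anchored. Then nothing $\to_f$-reachable from a is anchored. We show that every b ∈ K has the following property.

> P(b): there are infinitely many n with Gⁿb ∉ E, and $a\to_f^* G^n b$ for all but finitely many of them.

First, P(b) holds whenever $a\to_f^* y\Rightarrow G^k b$ for some y and k. Indeed, by Lemma 1, y reaches Gⁿb for the least n ≥ k with Gⁿb ∉ E, and such an n exists. Applying Lemma 1 to Gⁿb ⇒ Gⁿ⁺¹b, we reach the next such index, and so on.

Since a ⇒ a, this proves P(a). Now suppose P(b), and let b → b′ or b′ → b. Choose n with $a\to_f^* G^n b$. By (1), Gⁿb ⇒ Gⁿb′ or Gⁿb ⇒ Gⁿ⁺¹b′, so P(b′) holds. Thus P holds throughout K.

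(a) Suppose there is t ∈ T ∩ K. It is unique by (C1). By (C2), P(t) is false, so every element of K is anchored and therefore reaches t.

Suppose instead that T ∩ K is empty. Then no element of K is anchored. Take a periodic b ∈ K. By P(b), its orbit has an element t ∉ E. This t equals Gⁿb for infinitely many n, so every a ∈ K reaches it.

(b) No element of K is anchored. No G-orbit in K has a repetition, so Gⁿb ∉ E for all large n. Now apply P(b). ∎

**Lemma 3 (extension).** Let (f, E, T) be a certificate and let x → y. There is a certificate (f′, E′, T′) such that f′ extends f, x ∈ dom f′, and the f′-orbits of x and y meet.

*Proof.* Let K be the class of x. We change f, E and T only inside K, so (C3) is unaffected outside K. The argument need not be effective.

**Case 1: K contains a periodic element.** Take t from Lemma 2(a). For a ∈ K∖{t}, let g(a) be the next element on a shortest $\to_f$-path from a to t. Then g agrees with f wherever both are defined, and iterating g always leads to t.

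Let f′ extend f by the g-steps leading from x and from y to t. If x = t and t ∉ dom f, also put f′(t) = y. Every g-step is a $\to_{f'}$-step, so every element of K still reaches t.

Put T′ = T ∪ {t}, and let E′ consist of E, dom f′ and the G-orbit of t. Conditions (C1) and (C2) hold. Condition (C3) holds in K because every element of K is anchored.

**Case 2: K contains no periodic element.** A finite set has only finitely many ⇒-successors, and G-orbits in K have no repetitions. Hence:

> (†) For every finite set S and every b ∈ K, if n is large enough then all development paths ending in Gⁿb avoid S.

By Lemma 2(b), $x\to_f^* G^m x$ for all large m. Continue such a path by development paths from Gⁿx to Gⁿ⁺¹x for all n ≥ m. For large m, (†) shows that the result is an infinite $\to_f$-path

$$\gamma:\quad x=c_0\to c_1\to c_2\to\cdots$$

that visits each element only finitely often.

We now use the standard non-effective construction of a spanning tree (see, for example, [3]). Erase the loops of γ: put r₀ = x, and let rₖ₊₁ be the element that follows the last occurrence of rₖ in γ. The rₖ are distinct and occur arbitrarily late in γ. Every element of K reaches γ by Lemma 2(b), and hence reaches R = {r₀, r₁, …} by $\to_f$-steps.

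Put g(rₖ) = rₖ₊₁. For a ∈ K∖R, let g(a) be the next element on a shortest $\to_f$-path to R. Then g agrees with f on K ∩ dom f, and every g-orbit eventually runs along R.

Let f′ extend f by finitely many g-steps, enough to make the orbits of x and y meet and to put x in dom f′. Every g-step is a $\to_{f'}$-step. We claim:

$$\text{for all }a,b\in K,\qquad a\to_{f'}^*G^n b\quad\text{for all large }n. \tag{3}$$

For b = x, follow g from a to some cᵢ so late that no cⱼ with j ≥ i lies in dom f′. Then follow γ. Next, suppose (3) holds for b, and let b → b′ or b′ → b. By (1), Gⁿb ⇒ Gⁿb′ or Gⁿb ⇒ Gⁿ⁺¹b′. By (†), the corresponding development paths avoid dom f′ for large n. So (3) holds for b′, and the claim follows.

There are finitely many pairs (s, z) with s ∈ K ∩ dom f′ and s ⇒ z. For each, use (3) to choose n(s,z) such that $s\to_{f'}^*G^n z$ for all n ≥ n(s,z). Put T′ = T and

$$E'=E\ \cup\ \operatorname{dom}f'\ \cup\ \{G^n z : (s,z)\text{ as above},\ n<n(s,z)\}.$$

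Conditions (C1) and (C2) hold. The function $e'=e_{E'}$ is defined on all of K. By construction, $s\to_{f'}^*e'(z)$ for each of the pairs (s, z).

To check (C3), let a ∈ K and a ⇒ z. Concatenate development paths for

$$a\Rightarrow z\Rightarrow Gz\Rightarrow\cdots\Rightarrow e'(z).$$

If this path avoids dom f′, we are done. Otherwise let s be its first element in dom f′. Then s ⇒ z′ for one of the elements z′ of the list z, Gz, …, e′(z). Therefore

$$a\to_{f'}^*s\to_{f'}^*e'(z')=e'(z).\qquad\blacksquare$$

**Proof of Theorem B.** Enumerate all steps xᵢ → yᵢ, and start with the empty certificate. At stage i, search the enumeration of certificates for one whose function extends the current function, is defined at xᵢ, and makes the orbits of xᵢ and yᵢ meet. These are decidable properties of a finite function. By Lemma 3, the search succeeds.

Let F be the union of the functions found, extended by the identity on normal forms. To compute F(a) for a non-normal a, run the construction until a enters the domain. So F is a computable one-step strategy.

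Since F is a function, "the F-orbits of a and b meet" is an equivalence relation. It contains →, so it contains ≈. ∎

## 4. Deciding convertibility: proof of Theorem C

One convertibility class can contain infinitely many G-cycles. For example, under the rules c(s(X)) → c(X) and g → s(g), the terms c(sⁿ(g)) with n ≥ 1 are pairwise convertible fixed points of G. Exhaustive search therefore does not suffice. We will bound the distance between two cycles of the same class.

The results of §§4.1–4.4 hold for every local orthogonal system, finite or not.

### 4.1 Reductions that consume a common node

Say that a reduction from c *consumes* a node of c if one of its steps consumes a descendant of that node. Say that it *contracts* a redex of c if one of its steps contracts a residual of that redex.

A step changes only those edges that touch its pattern or lead to a variable bound by its pattern. By induction we obtain the following fact.

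**(D)** Suppose c →\* c′ does not consume the node m, and let p be a descendant of m in c′.

- If m is the root of c, then p is the root of c′.
- If the k-th child of m is a variable that is free, or bound at an unconsumed node, then the k-th child of p is a variable.
- If the parent (or k-th child) of m is an unconsumed node m′, then the parent (or k-th child) of p is a descendant of m′.

The next lemma is a stability property in the spirit of Lévy [8].

**Lemma 4.** If two reductions ρ and σ from c consume a common node of c, then they contract a common redex of c.

*Proof.* For a node m of c, let $\tau_\rho(m)$ be the index of the first step of ρ that consumes a descendant of m, or ∞ if there is none. Define $\tau_\sigma$ in the same way.

Choose a node for which $\tau_\rho+\tau_\sigma$ is minimal, and let i and j be its two values. Both are finite. Let P and Q be the patterns contracted at step i of ρ and step j of σ.

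Call (m, p, q) a *match* if m is a node of c and p ∈ P and q ∈ Q are descendants of m. A match exists. By minimality, every match has $\tau_\rho(m)=i$ and $\tau_\sigma(m)=j$.

*Claim.* Let (m, p, q) be a match. Let p′ and q′ be the parents of p and q, or their k-th children, and suppose that p′ ∈ P and q′ ∈ Q. Then the corresponding neighbour m′ of m is a node, and (m′, p′, q′) is a match.

To prove this, apply (D) to the first i−1 steps of ρ and the first j−1 steps of σ. The neighbour m′ exists and is not a free variable. If it were a bound variable, its binder b would satisfy $\tau_\rho(b)<i$ and $\tau_\sigma(b)<j$, contradicting minimality. So m′ is a node.

If ρ does not consume m′ before step i, then p′ is a descendant of m′, and step i consumes it. Hence $\tau_\rho(m')\le i$. Similarly $\tau_\sigma(m')\le j$. By minimality both are equalities, and (D) gives the claim.

Starting from any match, use the claim to move upwards until one of p and q is the root of its pattern. Say q is. Moving downwards, the claim shows that Q and the part of P rooted at p have the same symbol at every position they share.

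By locality, we can therefore lay Q over P at p and obtain a term in which the two patterns share a node. By orthogonality, p is the root of P and the two patterns belong to the same rule.

Moving downwards again now matches all nodes of the two patterns. So c has a redex of that rule at m. None of its nodes is consumed before step i of ρ or step j of σ. By (D), the redexes contracted at those steps are its residuals. ∎

### 4.2 Removing irrelevant subterms

Add a constant ⊥ that occurs in no rule. Define *stuck* terms inductively:

- ⊥ is stuck.
- Take a redex and replace one or more disjoint subterms, each rooted at a non-root node of its pattern, by stuck terms. The result is stuck.

The *frame* of a stuck term is the node ⊥ in the first case, and the set of remaining pattern nodes in the second. The frame contains the root. Every stuck term contains ⊥.

Write s ≼ t if s = C[s₁, …, sₖ] and t = C[t₁, …, tₖ] for some context C with k ≥ 0 holes, where the sᵢ are stuck and the tᵢ are arbitrary. Part (c) below is a variant of the genericity lemma [1, Ch. 14].

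**Lemma 5.**

(a) In any term, the frame of a stuck subterm meets no redex pattern. Stuck terms are closed under substitution and reduction.

(b) If s ≼ t, then Gs ≼ Gt.

(c) If s ≼ t and s is convertible to a ⊥-free term, then Gⁿs = Gⁿt for all large n. In particular, s ≈ t.

*Proof.* (a) We use induction on the stuck term. The case of ⊥ is clear. Let s be obtained from a redex with pattern Q by inserting stuck terms s₁, …, sₖ, where k ≥ 1.

Suppose a pattern P meets the frame of s. By induction, P contains no root of an sᵢ. Since P is connected, it contains no node of any sᵢ. By locality, P is still a pattern after we restore the original redex. It then meets Q, so P = Q by orthogonality. But Q contains the positions of the roots of the sᵢ, a contradiction.

It follows that every step from s takes place inside some sᵢ or inside a subterm matched by a metavariable. Closure under reduction and substitution now follows by induction and locality.

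(b) The relation ≼ is closed under contexts. By (a), s ≼ t and s′ ≼ t′ imply s[x:=s′] ≼ t[x:=t′]. Hence instantiating one metaterm by ≼-related terms gives ≼-related results.

We use induction on s. If s is stuck, then so is Gs. If s is a variable, then t = s. Otherwise the common context C contains the root.

If s is a redex, its pattern lies in C by (a). If t is a redex, its pattern also lies in C, since otherwise s would be stuck. So either neither term is a redex, or both are redexes of the same rule with ≼-related arguments. In both cases, the recursive description of G and the induction hypothesis give Gs ≼ Gt.

(c) Reduction never introduces ⊥. By confluence and (2), Gⁿs is ⊥-free for all large n. It then has no stuck subterm, so Gⁿs ≼ Gⁿt is an equality. ∎

### 4.3 Labels

We use natural-number labels in the style of Hyland and Wadsworth; see [1, Ch. 14] and [6].

The *labelled system* has a symbol hᵏ for each symbol h and each k ∈ ℕ. It also has unary, non-binding symbols ⟨k⟩, called *tags*. *Erasure* removes superscripts and tags. The constant ⊥, when present, carries no superscript.

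A *decoration* l′ of a left-hand side l puts a superscript on each node, and a finite, possibly empty, string of tags on each edge between two nodes. Its *degree* is its least label.

For each rule l → r and each decoration l′ of degree k+1, the labelled system has a rule $l'\to r^{(k)}$. Here $r^{(k)}$ is obtained by giving every function symbol of r the superscript k, and placing ⟨k⟩ above every submetaterm. This includes r itself and the arguments of metavariables. For example, Z(Y) becomes ⟨k⟩Z(⟨k⟩Y).

The labelled system is local and orthogonal. Indeed, two labelled patterns that share a node erase to patterns that share a node. These are equal, and the term determines the decoration. Write Ĝ for the Gross–Knuth function of the labelled system.

By a *redex of a labelled term* we now mean a redex of its erasure. Its degree is that of the decoration it carries, and it is *active* if its degree is positive. Labelled steps correspond exactly to contractions of active redexes. In a step of degree k+1:

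- All new labels are k.
- Residuals keep their degrees, because their decorated patterns are copied intact.
- Every redex of the result that is not a residual has degree at most k.

For the last point, new tags separate the context and all copies of arguments from one another. So a decorated pattern with no new node lies in the context or in a single copy of an argument, and is a residual.

Applying these facts along a complete development of a set U of active redexes of t gives:

- **(L1)** If all labels of t are at least k+1, then all labels of t/U are at least k.
- **(L2)** If all redexes in U have degree at most k, then every redex of t/U either has degree less than k, or is a residual of a redex outside U and has the same degree as that redex.

For an unlabelled term t, let $t^{[d]}$ be t with superscript d on every node. By (L1), any sequence of at most d consecutive ⇒-steps from t lifts to a labelled reduction from $t^{[d]}$.

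Lift t ⇒ Gt ⇒ ⋯ ⇒ Gᵈt in this way. By (L2), after i steps every redex has degree at most d−i. Therefore

$$t^{[d]}\text{ has a labelled normal form, and it erases to }G^d t. \tag{4}$$

Say that w *lies between* a and b if w has two labellings such that:

- their labelled normal forms exist and erase to a and b, respectively;
- no redex of w is active in both labellings.

**Lemma 6 (interpolation).** If u reduces to v in d steps, there is a chain

$$v=w_0\Rightarrow w_1\Rightarrow\cdots\Rightarrow w_d=G^d u$$

in which each wⱼ lies between Gᵈu and Gʲv.

*Proof.* Lift the given reduction to $u^{[d]}$, obtaining a labelling ŵ₀ of v. All its labels are at most d. Put ŵᵢ = Ĝⁱŵ₀, let wᵢ be its erasure, and let Uᵢ be its set of active redexes. Then wᵢ₊₁ = wᵢ/Uᵢ.

By (L2) and induction, the redexes in Uᵢ have degree at most d−i. So $\hat w_d$ is normal. By confluence of the labelled system and (4), it erases to Gᵈu. We take ŵⱼ as the first labelling of wⱼ.

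Now fix j. Lift the same developments w₀ ⇒ ⋯ ⇒ wⱼ to $v^{[j]}$, obtaining labellings $\tilde w_0,\dots,\tilde w_j$. By confluence and (4), the normal form of $\tilde w_j$ erases to Gʲv. This is the second labelling.

We show by induction on i ≤ j that every redex in Uᵢ has degree at most j−i in $\tilde w_i$. This is clear for i = 0. A redex in Uᵢ₊₁ is not a residual of a redex outside Uᵢ, since such residuals have degree 0 in ŵᵢ₊₁. So (L2), applied to $\tilde w_i$ and Uᵢ, shows that its degree in $\tilde w_{i+1}$ is less than j−i.

For i = j, this says that every redex active in ŵⱼ is inactive in $\tilde w_j$. ∎

### 4.4 Terms between small terms can be made small

Let ‖t‖ be the number of nodes of t other than ⊥. A *pruning* of w is obtained by replacing zero or more disjoint subterms, each rooted at a node, by ⊥.

**Lemma 7.** Let w be ⊥-free and lie between a and b. Then w has a pruning c such that ‖c‖ ≤ ‖a‖ + ‖b‖ and Gⁿc = Gⁿw for all large n.

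*Proof.* Among the prunings of w that are convertible to w, choose c with ‖c‖ minimal. Such prunings exist, since w is one. We have c ≼ w, so Lemma 5(c) gives Gⁿc = Gⁿw for all large n. It remains to bound ‖c‖.

Let ŵ be the labelling of w whose normal form erases to a. Prune it at the nodes corresponding to those pruned in w, obtaining a labelling ĉ of c with ĉ ≼ ŵ. Lemma 5(b), applied to the labelled system, gives Ĝⁿĉ ≼ Ĝⁿŵ. By (2), the right-hand side is the normal form of ŵ for large n.

By induction on the definition, a stuck labelled term erases to a stuck term. A replacement at a tag corresponds to a replacement at the first non-tag pattern node below it. Thus erasure preserves ≼.

Erasing labels, and treating the second labelling in the same way, we obtain reductions

$$\rho:\ c\to^* a'\preccurlyeq a,\qquad\qquad \sigma:\ c\to^* b'\preccurlyeq b.$$

Every redex of c is a redex of w with the same two degrees. Since residuals keep their degrees, ρ and σ contract no common redex of c. By Lemma 4, they consume no common node of c.

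Write a′ = C[s₁, …, sₖ] and a = C[t₁, …, tₖ] with the sᵢ stuck. The context C has at most ‖a‖ nodes. Likewise, b′ and b have a common context D with at most ‖b‖ nodes.

Let m be a node of c other than ⊥, and suppose ρ does not consume it. We claim that m has a descendant in C.

Suppose it does not. In every term of ρ, replace the subterms rooted at the outermost descendants of m by ⊥. A step inside a replaced subterm disappears. Every other step remains a step, because its pattern contains no descendant of m and the replacement commutes with substitution. We obtain a reduction

$$c^-\to^* C[s_1',\dots,s_k'],$$

where c⁻ is c with the subterm at m replaced by ⊥.

Now a′ ≼ C[s′₁, …, s′ₖ], and a′ is convertible to the ⊥-free term w. By Lemma 5(c), c⁻ ≈ a′ ≈ w. But c⁻ is a pruning of w with ‖c⁻‖ < ‖c‖. This contradicts minimality and proves the claim.

In the same way, a non-⊥ node that σ does not consume has a descendant in D. So every non-⊥ node of c has a descendant in C or in D. Distinct nodes have distinct descendants, and therefore ‖c‖ ≤ ‖a‖ + ‖b‖. ∎

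### 4.5 The decision procedure

Assume now that the system is finite. If w has a finite G-orbit, let π(w) be the cycle that this orbit enters.

If w has a finite orbit and w ⇒ w′, then w′ also has a finite orbit. This is because Gⁿw ⇒ Gⁿw′ for all n, and ⇒ is finitely branching.

Form a directed graph Γ whose vertices are the G-cycles of ⊥-free terms. It has an edge from O to π(z′) whenever z ∈ O and z ⇒ z′. Each vertex has finitely many successors, and they can all be computed. Cycles joined by a path consist of convertible terms. By (1), if w has a finite orbit and w ⇒ w′, there is an edge from π(w) to π(w′).

Given periodic terms u and v, compute

$$N=\max_{a\in\pi(u)}\|a\|+\max_{b\in\pi(v)}\|b\|.$$

Let B be the number of terms c, possibly containing ⊥, such that ‖c‖ ≤ N and every free variable of c is free in v. Since the signature is finite, B is finite and computable.

**Claim.** u ≈ v if and only if Γ has a path from π(v) to π(u) of length less than B.

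Such a path implies convertibility. Conversely, suppose u ≈ v. By confluence and (2), u →\* Gⁿv for all large n. Since v is periodic, u →\* v.

Take the chain w₀, …, $w_d$ of Lemma 6. Then π(w₀), …, $\pi(w_d)$ is a path in Γ from π(v) to π(u). Each wⱼ lies between an element of π(u) and an element of π(v). By Lemma 7, it has a pruning cⱼ with ‖cⱼ‖ ≤ N and Gⁿcⱼ = Gⁿwⱼ for all large n.

Each cⱼ is one of the B terms counted above, and cᵢ = cⱼ implies π(wᵢ) = π(wⱼ). So the path visits at most B distinct vertices. Deleting its loops proves the claim.

Breadth-first search in Γ to depth B therefore decides whether u ≈ v. This proves Theorem C. Together with Theorem B and §2, it proves Theorem A. ∎

## 5. Limits of the result

Orthogonality cannot be replaced by confluence in Theorem A. A Church–Rosser strategy is normalizing, so the system of [11] is a counterexample.

The triangle property alone does not suffice either, so the decidability hypothesis of Theorem B cannot be dropped.

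**Proposition 8.** There is an effective triangle system with no computable one-step Church–Rosser strategy.

*Proof.* The elements are the triples (e, i, n) with e ∈ ℕ, i ∈ {0,1} and n ∈ ℤ. All steps go in both directions. Join (e, i, n) to (e, i, n+1).

Suppose that for both values of i, the e-th program halts on input (e, i, 0) with output (e, i, εᵢ), where εᵢ = ±1. Let s ≥ 1 be the total running time of these two computations. In that case, also join (e, 0, −ε₀s) to (e, 1, −ε₁s).

The neighbours of (e, i, n) can be computed by simulating the program for |n| steps. Let ⇒ be the reflexive closure of →, and let G be the identity. This is an effective triangle system.

If the e-th program computes a one-step strategy, then (e, 0, 0) and (e, 1, 0) are convertible. But the orbit of (e, i, 0) stays in {(e, i, εᵢn) : n ≥ 0}. So the two orbits never meet. ∎

The strategy of Theorem A uses unbounded search, and no complexity bound is claimed. The η-rule is not local, so the theorem does not cover βη-reduction.
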